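\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{rmk}[thm]{Remark}}

\newcommand{\qed}{\hfill\mbox{\rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\eps}{\epsilon}
\newcommand{\BV}{{\operatorname{BV}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
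\newcommand{\tq}{\tfrac34}

\title{An Elementary Proof of Sharp Mixing Rates for a Family of Multidimensional NonMarkovian Intermittent Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eslami, Melbourne and Vaienti obtained sharp polynomial decay of correlations for a family of nonMarkovian, nonconformal intermittent maps of the cylinder. Their proof combines Young towers, spectral theory in two-dimensional bounded variation, and operator renewal theory. We give a short self-contained proof that uses none of these tools. The invariant measure, the upper bounds and the lower bounds all come from one coupling argument for almost decreasing densities on an interval. We also show that the original statement needs two corrections, which bring it into line with its original proof.
\end{abstract}

\section{Introduction}

The basic examples of slowly mixing dynamical systems are the intermittent maps of Pomeau \& Manneville~\cite{PM80}, in which orbits linger near a neutral fixed point. For the interval maps of Liverani, Saussol \& Vaienti~\cite{LSV99}, which have the form $x+c_0x^{1+\gamma}$ near $0$ with $\gamma\in(0,1)$, the correlation function
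\[
\rho_{v,w}(n)=\int v\;w\circ f^n\,d\mu-\int v\,d\mu\int w\,d\mu
\]
of regular observables is $O(n^{1-1/\gamma})$ by~\cite{Hu04,Young99}. Its exact asymptotics were found by Sarig~\cite{Sarig02} and Gou\"ezel~\cite{Gouezel04}.

Eslami, Melbourne \& Vaienti~\cite{EMV} extended these results to a family of two-dimensional maps that are neither Markov nor conformal. Most of their work goes into controlling the discontinuities and the distortion of a first return map. Here we show that there is no need to induce. The densities that arise are almost decreasing for a natural partial order on the cylinder, and the discontinuities of the map create only downward jumps. Hence the number and position of these jumps never have to be estimated.

\subsection{Statement of the main result}

Fix $\gamma\in(0,1)$ and put $\alpha=1/\gamma$. On $M=[0,1]\times\T$, $\T=\R/\Z$, consider the map
\begin{equation}\label{eq:f}
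f(x,\theta)=(f_1(x,\theta),4\theta),\qquad
f_1(x,\theta)=\begin{cases}x(1+x^\gamma u(x,\theta)), & 0\le x\le\frac34,\\ 4x-3, & \frac34<x\le1.\end{cases}
\end{equation}
Here $u:[0,\frac34]\times\T\to(0,\infty)$ is $C^2$, $u(0,\theta)\equiv c_0$, and $f_1\le1$. Our only other assumption is that on $[0,\frac34]\times\T$,
\begin{equation}\label{eq:H}
|(Df)e|\ge|e|\ \text{ for all } e\in\R^2,\qquad \partial_xf_1+|\partial_\theta f_1|\le4 .
\end{equation}

\begin{rmk}
This covers the maps of~\cite{EMV} with $\gamma<1$. There the first inequality in~\eqref{eq:H} is assumed, and $|x\partial_xu|_\infty$, $|\partial_\theta u|_\infty$ are taken sufficiently small. If both are at most $\gamma/2$, then
$x^\gamma u(x,\theta)\le x^\gamma\big(u(\frac34,\theta)+\frac\gamma2\log\frac1x\big)\le\frac13+\frac12<1$.
Hence $\partial_xf_1\le\frac72$ and $|\partial_\theta f_1|\le\frac12$, which gives the second inequality.
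\end{rmk}

Let $Y=(\frac34,1]\times\T$, with first return time $\varphi:Y\to\Z^+$. We write $\|v\|_\eta$ for the sum of $|v|_\infty$ and the $\eta$-H\"older constant of $v$, and set $\BV_\infty(M)=\BV(M)\cap L^\infty(M)$; see Section~\ref{sec:BV} for the $\BV$ norm. Let
\[
E(n)=\begin{cases}n^{-\alpha}, & \alpha>2,\\ n^{-2}\log(n+1), & \alpha=2,\\ n^{-2(\alpha-1)}, & 1<\alpha<2.\end{cases}
\]

\begin{thm}\label{thm:main}
The map $f$ has a unique absolutely continuous invariant probability measure $\mu$. It is mixing, and for some $c>0$,
\[
r(n):=\sum_{k>n}\mu(z\in Y:\varphi(z)>k)\sim c\,n^{-(\alpha-1)}.
\]
Given $\eta\in(0,1)$ and $p\in(1,\infty]$, there is $C>0$ such that the following hold for all $n\ge1$.
\begin{itemize}
\item[(a)] If $v\in C^\eta(M)$ and $w\in L^\infty(M)$, then
\[
|\rho_{v,w}(n)|\le C\|v\|_\eta|w|_\infty\,n^{-(\alpha-1)}.
\]
\item[(b)] If $v\in\BV_\infty(M)$ and $w\in L^p(M)$ are supported in $[\frac34,1]\times\T$, then
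\[
\Big|\rho_{v,w}(n)-r(n)\int v\,d\mu\int w\,d\mu\Big|\le CE(n)(\|v\|_\BV+|v|_\infty)|w|_p .
\]
In particular, $n^{\alpha-1}\rho_{v,w}(n)\to c\int v\,d\mu\int w\,d\mu$.
\item[(c)] If $v,w$ are as in (b) and $\int v\,d\mu=0$, then
\[
|\rho_{v,w}(n)|\le C(\|v\|_\BV+|v|_\infty)|w|_p\,n^{-\alpha}.
\]
\end{itemize}
For $v=1_Y\tilde v$ with $\tilde v\in C^\eta(M)$, parts (b) and (c) hold also with $p=1$, and with $\|\tilde v\|_\eta$ in place of $\|v\|_\BV+|v|_\infty$.
\end{thm}

The value of $c$ is given in Proposition~\ref{prop:tail}.

\begin{rmk}\label{rmk:printed}
This is the main theorem of~\cite[Theorem~1.1]{EMV}, with two corrections. As printed there, parts (b) and (c) have $p=1$ for all $v\in\BV_\infty(M)$, and the inequality in (b) has $cn^{-(\alpha-1)}$ in place of $r(n)$. We do not prove these two assertions, because each is false for every $\gamma\in(0,1)$; see Appendix~\ref{app}. The estimate actually derived in~\cite[Section~5]{EMV} has main term $r(n)$ and $p=2$. Theorem~\ref{thm:main} contains that estimate and extends it to the optimal range $p>1$.
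\end{rmk}

\subsection{Comparison with other results and methods}

The only earlier proof that we know of is the one in~\cite{EMV}. Other multidimensional intermittent maps are treated in~\cite{BMT21,HV19}, also by inducing and operator renewal theory. For part (a), the argument of~\cite{EMV} establishes distortion and complexity bounds for the first return map, induces again using~\cite{Eslami22}, removes a logarithm from the resulting tail estimate, and applies~\cite{Young99}. For parts (b) and (c), it proves aperiodicity and a Lasota--Yorke inequality in two-dimensional $\BV$, and applies~\cite{Gouezel04}. All of these steps are absent below. We quote no theorem from dynamics, spectral theory or renewal theory, and our one distortion estimate concerns a single iterate of $f$.

Several ideas that we use have earlier sources. Decreasing densities were exploited by Lasota \& Yorke~\cite{LY82} for piecewise convex maps, and in~\cite{AHNTV15,LSV99} for intermittent maps. They are combined with coupling in~\cite{Cui21,CL26} to obtain exponential loss of memory. Subtracting a common piece from two densities and letting expansion restore their regularity follows~\cite{KKM19,Young99}. The closest result to our key Lemma~\ref{lem:fibre} is due to Korepanov \& Lepp\"anen~\cite{KL21}, who proved loss of memory at rate $n^{-\alpha}$ for nonstationary intermittent maps. Their theorem requires full-branched return maps, so it does not apply here. An induction like the one that ends our proof of that lemma appears in~\cite[Lemma~A.1]{KW26}. Separating fibre averages is a familiar device for skew products, see for example~\cite{Galatolo18}. In scalar renewal theory, the use of coupling to obtain rates and refined asymptotics goes back to~\cite{Lindvall79,Ney81}.

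What we add is the two-dimensional cone of Lemma~\ref{lem:cone}, the recursion~\eqref{eq:rec} for the uncoupled mass, and a direct passage from loss of memory to sharp asymptotics. The method relies on the skew product structure and on the fact that the images of both branches start at $x=0$. The limit laws and the infinite measure results of~\cite{EMV} are not considered here.

\subsection{Structure of the paper}

Section~\ref{sec:est} introduces the invariant cone. In Section~\ref{sec:mix}, we show that bounded densities in the cone approach each other at rate $n^{-\alpha}$, both in $L^1$ and uniformly on $Y$. This yields the measure $\mu$ and part (a) of the theorem. Section~\ref{sec:BV} extends the estimate to observables of bounded variation, and Section~\ref{sec:lower} deduces parts (b) and (c). Appendix~\ref{app}, which is not needed for the proof, justifies Remark~\ref{rmk:printed}.

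\paragraph{Notation}
Both $a\ll b$ and $a=O(b)$ mean $|a|\le Cb$, with $C$ depending only on $f$, $\eta$ and $p$. The norms $|\cdot|_p$, and integrals with no measure indicated, refer to Lebesgue measure. From now on we discard the invariant circle $\{x=0\}$ and write $M=(0,1]\times\T$. For $\xi:M\to\R$, we set $\xi_\theta=\xi(\cdot,\theta)$ and $\bar\xi(\theta)=\int_0^1\xi_\theta$. Functions of $\theta$ are also regarded as functions on $M$.

\section{Estimates for the map $f$}\label{sec:est}

Let $J=\partial_xf_1$, so $1\le J\le4$ by~\eqref{eq:H}. Denote the restriction of $f_1(\cdot,\theta)$ to $(0,\frac34]$ by $g_\theta$, and put $b=\min_\theta g_\theta(\frac34)>\frac34$.

\subsection{Estimates for the entry time}

Let $\tau(z)=\inf\{k\ge0:f^kz\in Y\}$. Then $\{\tau\ge n\}=\{(x,\theta):x\le x_n(\theta)\}$, where $x_0=1$, $x_1=\frac34$, and $g_\theta(x_{n+1}(\theta))=x_n(4\theta)$ for $n\ge1$.

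\begin{prop}\label{prop:xn}
$x_n(\theta)\sim(c_0\gamma n)^{-\alpha}$ uniformly in $\theta$. In particular, $\tau$ is finite on $M$.
\end{prop}

\begin{proof}
The function $\Delta(x,\theta)=x^{-\gamma}-g_\theta(x)^{-\gamma}=x^{-\gamma}\{1-(1+x^\gamma u)^{-\gamma}\}$ extends to a positive continuous function on $[0,\frac34]\times\T$, equal to $c_0\gamma$ at $x=0$. For $n\ge1$,
\begin{equation}\label{eq:xn}
x_{n+1}(\theta)^{-\gamma}=x_n(4\theta)^{-\gamma}+\Delta(x_{n+1}(\theta),\theta).
\end{equation}
Since $\min\Delta>0$, we have $x_n\to0$ uniformly. So the last term tends to $c_0\gamma$ uniformly, and the result follows by summation.
\end{proof}

\subsection{An invariant cone}

The transfer operators of $f$ and $f_1(\cdot,\theta)$ are defined at every point by
\[
P\xi(z)=\sum_{fz'=z}\frac{\xi(z')}{4J(z')},\qquad
L_\theta\phi(y)=\sum_{f_1(x,\theta)=y}\frac{\phi(x)}{J(x,\theta)}.
\]
They preserve integrals. Write $P=Q+R$ and $L_\theta=Q_\theta+R_\theta$, where $Q$ and $Q_\theta$ collect the preimages with $x\le\frac34$. With $L_\theta^n=L_{4^{n-1}\theta}\cdots L_{4\theta}L_\theta$, we have
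\begin{equation}\label{eq:skew}
(P^n\xi)_\theta=4^{-n}\sum_{4^n\theta'=\theta}L^n_{\theta'}\xi_{\theta'}.
\end{equation}

We view functions on $M$ as periodic functions on $(0,1]\times\R$. For points $z_i=(y_i,\theta_i)$ of this strip, write $z_1\preceq z_2$ if $y_2-y_1\ge|\theta_2-\theta_1|$. In that case put
\[
d(z_1,z_2)=\big((1+y_2)|z_2-z_1|\big)^\eta,\quad\text{so that}\quad y_2-y_1\le|z_2-z_1|^\eta\le d(z_1,z_2)\le3 .
\]
Let $\cC_K$ be the cone of integrable functions $\phi:M\to[0,\infty)$ such that
\begin{equation}\label{eq:cone}
\phi(z_2)\le e^{Kd(z_1,z_2)}\phi(z_1)\quad\text{whenever } z_1\preceq z_2 .
\end{equation}
This condition is one-sided, so it allows arbitrary downward jumps. Let $\cD_K$ be the cone of integrable functions $(0,1]\to[0,\infty)$ satisfying~\eqref{eq:cone}, where $(0,1]$ is identified with a horizontal line. Both cones contain the positive constants. They are closed under sums, minima, and multiplication by bounded nonnegative nonincreasing functions of $x$.

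\begin{lemma}\label{lem:cone}
There is $K_0\ge1$ such that for all $K\ge K_0$, the operators $Q,R$ preserve $\cC_K$ and the operators $Q_\theta,R_\theta$ preserve $\cD_K$.
\end{lemma}

\begin{proof}
Each of the two formulas in~\eqref{eq:f} defines a diffeomorphism $\tilde f$, from $(0,\frac34]\times\R$ or $(\frac34,1]\times\R$ onto a subset $D$ of the strip. The corresponding function $Q\phi$ or $R\phi$ is the average of four vertical translates of $1_D\,(\phi/J)\circ\tilde f^{-1}$. So it suffices to prove the following claim: if $\hat z_1\preceq\hat z_2$ and $\hat z_2\in D$, then $\hat z_1\in D$, the preimages $z_i=(y_i,\theta_i)$ satisfy $z_1\preceq z_2$, and
\begin{equation}\label{eq:claim}
\log J(z_1)-\log J(z_2)\le K\{d(\hat z_1,\hat z_2)-d(z_1,z_2)\}.
\end{equation}
The statement about $\cD_K$ follows from the case of horizontal pairs.

For the right branch, $D$ is the whole strip, $J$ is constant and $\tilde f$ is a dilation by $4$. The claim holds because
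\begin{equation}\label{eq:right}
d(\hat z_1,\hat z_2)\ge2^\eta d(z_1,z_2).
\end{equation}

For the left branch, $D=\{x\le g_{\theta/4}(\frac34)\}$, and $\theta\mapsto g_{\theta/4}(\frac34)$ is $1$-Lipschitz by~\eqref{eq:H}. Hence the segment $[\hat z_1,\hat z_2]$ lies in $D$. Also $(Df)^{-1}$ does not increase lengths, and it preserves the sector $\{(a,t):a\ge|t|\}$, since $Ja+t\,\partial_\theta f_1\ge4|t|$ implies $Ja\ge J|t|$ by~\eqref{eq:H}. Integrating along the segment gives $z_1\preceq z_2$ and $|z_2-z_1|\le|\hat z_2-\hat z_1|$. As $f_1(z_2)\ge y_2+y_2^{1+\gamma}\min u$, it follows that
\begin{equation}\label{eq:left}
d(\hat z_1,\hat z_2)\ge\big(1+\tfrac12y_2^{1+\gamma}\min u\big)^\eta\,d(z_1,z_2).
\end{equation}
Next, $\partial_xJ-|\partial_\theta J|=\gamma(1+\gamma)x^{\gamma-1}u+O(x^\gamma)$. This is bounded below, and is positive on $\{x\le\delta\}$ for some $\delta>0$. Now integrate along $[z_1,z_2]$. If $y_2\le\delta$, the left side of~\eqref{eq:claim} is nonpositive. If $y_2>\delta$, it is at most $C(y_2-y_1)\le Cd(z_1,z_2)$. In both cases~\eqref{eq:claim} follows from~\eqref{eq:left} for $K$ large.
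\end{proof}

Fix $K=K_0+1$, and write $\cC=\cC_K$, $\cD=\cD_K$, $B=e^{3K}$. If $\phi\in\cD$, then $\phi(y)\le B\phi(x)$ for $x\le y$. Therefore
\begin{equation}\label{eq:bounds}
B^{-1}\int_x^1\phi\le\phi(x)\le Bx^{-1}\int_0^1\phi\qquad\text{for all }\phi\in\cD,\ x\in(0,1].
\end{equation}
The cone also supplies the regularity that we need in $\theta$.

\begin{prop}\label{prop:theta}
If $\phi\in\cC$ is bounded, then $\int_0^1|\phi_\theta-\phi_{\theta'}|\ll|\phi|_\infty|\theta-\theta'|^\eta$.
\end{prop}

\begin{proof}
We may suppose that $t=|\theta-\theta'|<1$. Let $\phi^+=\max\{\phi_\theta,\phi_{\theta'}\}$ and $\phi^-=\min\{\phi_\theta,\phi_{\theta'}\}$. By~\eqref{eq:cone}, $\phi^+(x+t)\le e^{3Kt^\eta}\phi^-(x)$ for $x\le1-t$. Integrating, we obtain $\int_0^1(\phi^+-\phi^-)\le(t+e^{3Kt^\eta}-1)|\phi|_\infty$.
\end{proof}

\section{Mixing properties of $f$}\label{sec:mix}

In this section, we prove loss of memory on the fibres and then on $M$, construct $\mu$, and obtain Theorem~\ref{thm:main}(a).

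For $\xi:(0,1]\to\R$, define the norms
\[
\|\xi\|_*=\int_0^1|\xi|+\sup_xx|\xi(x)|,\qquad
[\xi]=\inf\{s:\xi=\phi-\psi\text{ with }\phi,\psi\in\cD,\ \phi,\psi\le s\}.
\]
Note that $\sup|\xi|\le[\xi]$ and $[1]=1$. For $\xi:M\to\R$, set $\|\xi\|_*=\sup_\theta\|\xi_\theta\|_*$. This controls both $|\xi|_1$ and $\sup_Y|\xi|$. The following is the key estimate of the paper.

\begin{lemma}\label{lem:fibre}
If $[\xi]<\infty$ and $\int_0^1\xi=0$, then $\|L_\theta^n\xi\|_*\ll[\xi]\,(n+1)^{-\alpha}$ for all $\theta\in\T$, $n\ge0$.
\end{lemma}

\subsection{Loss of memory on the fibres}

The spare expansion in~\eqref{eq:right} lets us remove mass without leaving the cone.

\begin{prop}\label{prop:chi}
Let $\chi(x)=\eps(b-x)1_{(3/4,b]}(x)$, with $\eps\in(0,1)$ fixed sufficiently small. If $\phi\in\cD$ and $\phi\ge s\ge0$ on $(\frac34,b]$, then $\phi-s\chi\ge0$ and $L_\theta(\phi-s\chi)\in\cD$.
\end{prop}

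\begin{proof}
Clearly $\tilde\phi=\phi-s\chi\ge0$ and $Q_\theta\tilde\phi=Q_\theta\phi\in\cD$. Let $\frac34<x\le y$, $\lambda=2^\eta$ and $t=Kd(x,y)\in[y-x,3K]$. By~\eqref{eq:right}, to see that $R_\theta\tilde\phi\in\cD$ we need only check that $\tilde\phi(y)\le e^{\lambda t}\tilde\phi(x)$. This is immediate if $x\ge b$. Otherwise $\phi(x)\ge s$, so
\begin{align*}
e^{\lambda t}\tilde\phi(x)-\tilde\phi(y)&\ge(e^{\lambda t}-e^t)\phi(x)-s\{e^{\lambda t}\chi(x)-\chi(y)\}\\
&\ge s\{(\lambda-1)t-\eps(e^{\lambda t}-1+t)\}.
\end{align*}
For small $\eps$, this is nonnegative for all $t\in[0,3K]$.
\end{proof}

\begin{pfof}{Lemma~\ref{lem:fibre}}
By scaling, we may suppose that $\xi=\phi_0-\psi_0$ with $\phi_0,\psi_0\in\cD$ bounded by $1$. Put $\theta_n=4^n\theta$ and define inductively
\[
s_n=\inf_{(3/4,b]}\min\{\phi_n,\psi_n\},\qquad
\phi_{n+1}=L_{\theta_n}(\phi_n-s_n\chi),\qquad
\psi_{n+1}=L_{\theta_n}(\psi_n-s_n\chi).
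\]
Then $L^n_\theta\xi=\phi_n-\psi_n$. By Proposition~\ref{prop:chi}, $\phi_n\in\cD$ and
\begin{equation}\label{eq:sandwich}
Q_{\theta_n}\phi_n\le\phi_{n+1}\le L_{\theta_n}\phi_n .
\end{equation}
Everything said about $\phi_n$ holds also for $\psi_n$. The common mass $m_n=\int\phi_n=\int\psi_n$ satisfies $m_0\le1$ and $m_{n+1}=m_n-s_n\int\chi$. By~\eqref{eq:bounds}, $\|L^n_\theta\xi\|_*\ll m_n$, so it remains to show that $m_n\ll n^{-\alpha}$. Let $N\ge1$ be an integer, to be chosen below.

\vspace{1ex}\noindent{\bf Mass near zero.}
For $j,n\ge1$, the preimage of $(0,x_j(\theta_n)]$ under $f_1(\cdot,\theta_{n-1})$ consists of $(0,x_{j+1}(\theta_{n-1})]$ and a subinterval of $(\frac34,1]$ of length $\frac14x_j(\theta_n)$. By~\eqref{eq:sandwich} and~\eqref{eq:bounds},
\[
\int_0^{x_j(\theta_n)}\phi_n\le\int_0^{x_{j+1}(\theta_{n-1})}\phi_{n-1}+B\,x_j(\theta_n)\,m_{n-1}.
\]
Iterate this from $j=N$, and use $\phi_0\le1$ and Proposition~\ref{prop:xn}. With $C_1$ independent of $N$, we obtain
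\[
\int_0^{x_N(\theta_n)}\phi_n\le A_n:=C_1n^{-\alpha}+C_1\sum_{i=1}^n(N+i)^{-\alpha}m_{n-i}.
\]

\vspace{1ex}\noindent{\bf Mass removed.}
By~\eqref{eq:bounds}, $\phi_n\ge B^{-1}(m_n-A_n)$ on $(0,x_N(\theta_n)]$. The next $N$ left branches map this interval over $(0,b]$ with derivative at most $4^N$. Hence $s_{n+N}\ge4^{-N}B^{-1}(m_n-A_n)$ by~\eqref{eq:sandwich}. Since $m_{n+N}\le m_n$, it follows that
\begin{equation}\label{eq:rec}
m_{n+N+1}\le(1-\kappa)m_n+\kappa A_n,\qquad\text{where }\ \kappa=4^{-N}B^{-1}\textstyle\int\chi\in(0,1).
\end{equation}

\vspace{1ex}\noindent{\bf Solving the recursion.}
Fix $N$ so that $2^\alpha C_1\sum_{i\ge1}(N+i)^{-\alpha}\le\frac14$. We show by induction that $m_k\le(T/k)^\alpha$ for all $k\ge1$, where $T\ge2(N+1)$ is a large constant. This is trivial for $k\le T$. Let $k>T$, assume the bound for smaller indices, and set $n=k-N-1\ge T/2$. Then
\[
\sum_{j<n}m_j\le1+\int_0^\infty\min\{1,(T/t)^\alpha\}\,dt\ll T .
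\]
The terms of $A_n$ with $i\le n/2$ contribute at most $\frac14(T/n)^\alpha$, by the choice of $N$. The rest of $A_n$ is $O(Tn^{-\alpha})$, with a constant independent of $T$. Since $\alpha>1$, we get $A_n\le\frac12(T/n)^\alpha$ for $T$ large. By~\eqref{eq:rec},
\[
m_k\le\Big(1-\frac\kappa2\Big)\Big(\frac Tn\Big)^\alpha
\le\Big(1-\frac\kappa2\Big)\Big(1+\frac{2(N+1)}{T}\Big)^\alpha\Big(\frac Tk\Big)^\alpha\le\Big(\frac Tk\Big)^\alpha
\]
for $T$ large. The requirements on $T$ do not depend on $k$, $\theta$ or $\xi$.
\end{pfof}

\subsection{Loss of memory on the cylinder}

Let $h_n=P^n1$. We now pass to two dimensions, using that fibre averages converge exponentially fast.

\begin{lemma}\label{lem:cyl}
Let $\xi:M\to\R$ be bounded and measurable, and let $n\ge0$, $H>0$. Suppose that
\begin{itemize}
\item[(i)] $4^{-n}\sum_{4^n\theta'=\theta}[\xi_{\theta'}]\le H$ for all $\theta\in\T$;
\item[(ii)] $4^{-k}\sum_I\osc_I\bar\xi\le H4^{-\eta k}$ for all $k\ge0$ and all subdivisions of $\T$ into $4^k$ equal arcs $I$.
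\end{itemize}
Then $\|P^n\xi-h_n\int\xi\|_*\ll H(n+1)^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $\beta_k(\theta)=4^{-k}\sum_{4^k\theta'=\theta}\bar\xi(\theta')-\int\xi$. This is the error in a Riemann sum for $\bar\xi$, so $|\beta_k|\le H4^{-\eta k}$ by (ii). Telescoping,
\[
P^n\xi-h_n\int\xi=P^n(\xi-\bar\xi)+\sum_{k=0}^{n-1}P^{n-1-k}(P\beta_k-\beta_{k+1})+\beta_n .
\]
The function $\xi-\bar\xi$ has integral zero on every fibre, and so does $P\beta_k-\beta_{k+1}$ by~\eqref{eq:skew}. Moreover $[(\xi-\bar\xi)_\theta]\le2[\xi_\theta]$. Since $L_\theta1\in\cD$ and $L_\theta1\le2$, we also have $[(P\beta_k-\beta_{k+1})_\theta]\le3H4^{-\eta k}$. By~\eqref{eq:skew}, Lemma~\ref{lem:fibre} and (i),
\[
\Big\|P^n\xi-h_n\int\xi\Big\|_*\ll H(n+1)^{-\alpha}+H\sum_{k=0}^{n-1}4^{-\eta k}(n-k)^{-\alpha}+H4^{-\eta n},
\]
and the right side is $O(H(n+1)^{-\alpha})$.
\end{proof}

\begin{cor}\label{cor:cyl}
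If $\phi\in\cC$ is bounded, then $\|P^n\phi-h_n\int\phi\|_*\ll|\phi|_\infty(n+1)^{-\alpha}$ for all $n\ge0$.
\end{cor}

\begin{proof}
We have $[\phi_\theta]\le|\phi|_\infty$, which gives (i). Proposition~\ref{prop:theta} gives (ii).
\end{proof}

\subsection{The invariant density}

\begin{lemma}\label{lem:h}
There is a unique absolutely continuous invariant probability measure $\mu$, and it is mixing. Its density $h$ lies in $\cC_{K_0}$, is bounded on $Y$, and satisfies
\begin{equation}\label{eq:hn}
\|h_{n+1}-h_n\|_*\ll(n+1)^{-\alpha},\qquad\|h_n-h\|_*\ll(n+1)^{-(\alpha-1)}.
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is Corollary~\ref{cor:cyl} with $\phi=P1$. It is summable, so $h_n$ converges pointwise and in $L^1$ to a probability density $h=Ph$ satisfying the second estimate. In particular $\|h\|_*<\infty$. By Lemma~\ref{lem:cone}, $h_n\in\cC_{K_0}$, so $h\in\cC_{K_0}$.

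If $\|v\|_\eta\le1$, then $v+2\in\cC_1\subset\cC$. Hence $P^nv\to h\int v$ in $L^1$ by Corollary~\ref{cor:cyl}. By density this holds for all $v\in L^1$, which implies uniqueness and mixing.
\end{proof}

\begin{rmk}
In~\cite{EMV}, the phase space is an invariant set $X=f(M\setminus Y)$. In that setting the norms of $w$ in Theorem~\ref{thm:main} may equally be taken with respect to $\mu$, because $\mu(X)=1$ by ergodicity and $h$ is bounded below on $X$. Indeed, each $h_n$ is bounded with $\bar h_n=1$, so by~\eqref{eq:hn} there is $N$ with $\int_{x_N(\theta)}^1h_\theta\ge\frac12$ for all $\theta$. Then $h\ge(2B)^{-1}$ on $\{\tau\ge N\}$, and $h\ge Q^Nh\ge16^{-N}(2B)^{-1}$ on $X$.
\end{rmk}

\subsection{Tail estimate for $\tau$}

Let $a_k=\mu(\tau=k)$ for $k\ge0$.

\begin{prop}\label{prop:tail}
We have $a_k=\mu(z\in Y:\varphi(z)>k)\sim(\alpha-1)c\,k^{-\alpha}$, where
\[
c=\frac{(c_0\gamma)^{-\alpha}}{4(\alpha-1)}\int_\T h(\tq+,\theta)\,d\theta\in(0,\infty).
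\]
Consequently, $r(n)=\mu(\tau>n)\sim cn^{-(\alpha-1)}$.
\end{prop}

\begin{proof}
The set $f^{-1}\{\tau\ge k\}$ is the disjoint union of $\{\tau\ge k+1\}$ and $\{z\in Y:\varphi(z)>k\}$. By invariance of $\mu$,
\begin{equation}\label{eq:ak}
a_k=\mu(z\in Y:\varphi(z)>k)=\int_\T\int_{3/4}^{(3+x_k(4\theta))/4}h(x,\theta)\,dx\,d\theta .
\end{equation}
By~\eqref{eq:cone}, $h(y,\theta)\le e^{2K(y-3/4)^\eta}\liminf_{x\downarrow3/4}h(x,\theta)$ for $y>\frac34$. Hence the limit $h(\frac34+,\theta)$ exists. Moreover $\mu(Y)\ll\int_\T h(\frac34+,\theta)\,d\theta$, and $\mu(Y)>0$ because $\tau$ is finite, so $c>0$. The asymptotics follow from~\eqref{eq:ak}, Proposition~\ref{prop:xn} and bounded convergence.
\end{proof}

\subsection{Proof of the upper bound}

To treat densities that are unbounded near $x=0$, we split them according to the value of $\tau$.

\begin{prop}\label{prop:entry}
If $\phi\in\cC$ and $\phi\le3h$, then for all $n\ge1$,
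\[
\Big\|P^n\phi-Q^n\phi-\sum_{k=0}^{n-1}h_{n-1-k}\int_{\{\tau=k\}}\phi\,\Big\|_*\ll n^{-\alpha}.
\]
\end{prop}

\begin{proof}
Note that $Q^k\phi=P^k(1_{\{\tau\ge k\}}\phi)$. Let $\phi_k=RQ^k\phi\in\cC$. Then $\int\phi_k=\int_{\{\tau=k\}}\phi$ and
\[
P^n\phi=Q^n\phi+\sum_{k=0}^{n-1}P^{n-1-k}\phi_k .
\]
Choose $\delta\in(0,\frac12)$ with $\max x_2\le\frac34-\delta$. For $z=(y,\theta')\in Y$, consider the triangle $\{(x,\theta):|\theta-\theta'|\le\frac34-x<\delta\}$. It has area $\delta^2$, lies in $\{\tau=1\}$, and consists of points preceding $z$. Since $Q^k\phi\in\cC$,
\[
Q^k\phi(z)\le B\delta^{-2}\int_{\{\tau=1\}}Q^k\phi=B\delta^{-2}\int_{\{\tau=k+1\}}\phi\ll a_{k+1}.
\]
Hence $|\phi_k|_\infty\le\sup_YQ^k\phi\ll(k+1)^{-\alpha}$. Now apply Corollary~\ref{cor:cyl} to each $\phi_k$, and use that $\sum_{k<n}(k+1)^{-\alpha}(n-k)^{-\alpha}\ll n^{-\alpha}$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm:main}(a)}
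Suppose that $\|v\|_\eta\le1$ and let $\phi=(v+2)h$. Since $v+2\in\cC_1$ and $h\in\cC_{K_0}$, we have $\phi\in\cC$. Also $\phi\le3h$ and $\rho_{v,w}(n)=\int(P^n\phi-h\int\phi)\,w$. By Proposition~\ref{prop:entry},
\[
\Big|P^n\phi-h\int\phi\,\Big|_1\ll n^{-\alpha}+\mu(\tau\ge n)+\sum_{k=0}^{n-1}a_k|h_{n-1-k}-h|_1 .
\]
By~\eqref{eq:hn} and Proposition~\ref{prop:tail}, this is $O(n^{-(\alpha-1)})$, as is seen by splitting the sum at $k=n/2$.
\end{pfof}

\section{Estimates for observables of bounded variation}\label{sec:BV}

Extend $v\in L^1(M)$ by zero to $\R\times\T$. Then $v\in\BV(M)$ if its distributional gradient $\nabla v$ is a finite measure. We set $\Var v=|\nabla v|(\R\times\T)$ and $\|v\|_\BV=|v|_1+\Var v$. Other conventions at the boundary, such as cutting the cylinder open, change $\Var v$ by $O(|v|_\infty)$ and so do not affect Theorem~\ref{thm:main}.

Let $\hat h=\min\{h,\sup_Yh\}$. This is a bounded element of $\cC$ that agrees with $h$ on $Y$.

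\begin{lemma}\label{lem:BV}
For $v,w$ as in Theorem~\ref{thm:main}(b) and all $n\ge1$,
\[
\Big|\int v\;w\circ f^n\,d\mu-\int v\,d\mu\int wh_n\Big|\ll n^{-\alpha}(\|v\|_\BV+|v|_\infty)|w|_p .
\]
If instead $v=1_Y\tilde v$ with $\tilde v\in C^\eta(M)$, and $p=1$, the left side is $O(n^{-\alpha}\|\tilde v\|_\eta|w|_1)$.
\end{lemma}

\begin{proof}
Suppose that $\|v\|_\BV+|v|_\infty\le1$. We smooth $v$ at the scale $\eps=4^{-n}$, which is the spacing of the fibres in~\eqref{eq:skew}. Fix a smooth probability density $\zeta$ supported in $[0,1]^2$, and let $V$ be the convolution of $v$ with $\eps^{-2}\zeta(\cdot/\eps)$. Then $V$ is smooth and vanishes for $x\le\frac34$. It satisfies $|V|\le1$, $\int|\nabla V|\le1$, $|V-v|_1\le\sqrt2\,\eps$, and
\begin{equation}\label{eq:strip}
\int_0^1|\partial_xV(x,\theta)|\,dx\le|\zeta|_\infty\,4^n\,|\nabla v|\big(\R\times(\theta-\eps,\theta)\big).
\end{equation}

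We check the hypotheses of Lemma~\ref{lem:cyl} for $\xi=Vh=V\hat h$, with $H\ll1$. The function $V_\theta$ is a difference of two nonnegative nonincreasing functions bounded by $1+\int_0^1|\partial_xV(x,\theta)|\,dx$. Multiplying them by $\hat h_\theta\in\cD$ shows that $[\xi_\theta]\ll1+\int_0^1|\partial_xV(x,\theta)|\,dx$. The strips in~\eqref{eq:strip} belonging to the $4^n$ preimages of a given angle are disjoint, so (i) holds. For an arc $I$, Proposition~\ref{prop:theta} gives
\[
\osc_I\bar\xi\ll\int_{(0,1]\times I}|\partial_\theta V|+|I|^\eta,
\]
and (ii) follows by summing over $I$.

Thus $\sup_Y|P^n(Vh)-h_n\int V\,d\mu|\ll n^{-\alpha}$, which gives the required estimate with $V$ in place of $v$. Let $q<\infty$ be conjugate to $p$. Since $\mu$ is invariant and $h,h_n$ are uniformly bounded on $Y$, H\"older's inequality shows that replacing $V$ by $v$ costs $O(|V-v|_q|w|_p)=O(4^{-n/q}|w|_p)$. This proves the first statement.

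For the second, suppose that $\|\tilde v\|_\eta\le1$. Then $vh=(1-1_{\{x\le3/4\}})\{(\tilde v+2)\hat h-2\hat h\}$. As $\hat h\in\cC_{K_0}$, this is a signed sum of four elements of $\cC$ bounded by $3|\hat h|_\infty$, so Corollary~\ref{cor:cyl} applies.
\end{proof}

\section{Lower bounds on decay of correlations}\label{sec:lower}

By Lemma~\ref{lem:BV}, it remains to find the asymptotics of the single sequence $h_n$. These follow from the identity $P^nh=h$.

\begin{lemma}\label{lem:sharp}
$h_n=(1+r(n))h+O(E(n))$ uniformly on $Y$.
\end{lemma}

\begin{proof}
Observe that $E(n)$ is comparable to $n^{-\alpha}\sum_{j=1}^nj^{1-\alpha}$, so it dominates both $n^{-\alpha}$ and $n^{-2(\alpha-1)}$. All estimates below are uniform on $Y$. Take $\phi=h$ in Proposition~\ref{prop:entry}. We saw in its proof that $\sup_YQ^nh\ll n^{-\alpha}$, so
\[
h=\sum_{k=0}^{n-1}a_kh_{n-1-k}+O(n^{-\alpha}).
\]
By~\eqref{eq:hn}, the error made in replacing each $h_{n-1-k}$ by $h_n$ is at most a constant times
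\[
\sum_{k=0}^{n-1}a_k\sum_{j=n-k}^nj^{-\alpha}=\sum_{j=1}^nj^{-\alpha}\sum_{k=n-j}^{n-1}a_k
\ll n^{-\alpha}\sum_{j\le n/2}j^{1-\alpha}+n^{-\alpha}\!\!\sum_{n/2<j\le n}\!(n-j+1)^{1-\alpha}\ll E(n).
\]
Since $\sum_{k<n}a_k=1-r(n)-a_n$, we obtain $h_n-h=r(n)h_n+O(E(n))$. Finally, $r(n)|h_n-h|\ll n^{-2(\alpha-1)}$ by~\eqref{eq:hn}.
\end{proof}

\begin{pfof}{Theorem~\ref{thm:main}(b,c)}
By Lemma~\ref{lem:BV},
\[
\rho_{v,w}(n)=\int v\,d\mu\int w\,(h_n-h)+O\big(n^{-\alpha}(\|v\|_\BV+|v|_\infty)|w|_p\big).
\]
Part (c) is immediate. Part (b) follows from Lemma~\ref{lem:sharp}, together with Proposition~\ref{prop:tail} and the fact that $E(n)=o(n^{-(\alpha-1)})$. The last assertion of the theorem follows in the same way from the second statement of Lemma~\ref{lem:BV}.
\end{pfof}

\appendix
\section{Two counterexamples}\label{app}

This appendix shows that both corrections described in Remark~\ref{rmk:printed} are necessary.

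\begin{prop}
For every map $f$ as above, parts (b) and (c) of Theorem~\ref{thm:main} fail for $p=1$, whatever the coefficient of $\int v\,d\mu\int w\,d\mu$ in (b). Moreover, there are $v\in\BV_\infty(M)$ and $w\in L^1(M)$, vanishing outside $Y$, for which $n^{\alpha-1}\rho_{v,w}(n)$ is unbounded.
\end{prop}

\begin{proof}
By mixing, $\int_YP^n(1_Yh)\to\mu(Y)^2$, while $Y$ has area $\frac14$. So for each large $n$, we have $P^n(1_Yh)\ge\mu(Y)^2$ on a subset of $Y$ of positive measure. In this subset choose a Lebesgue point $z$ of $P^n(1_Yh)$ that avoids the curves $f^j(\{\frac34,1\}\times\T)$, $0\le j\le n$. Let $D$ be a small disc centred at $z$, and put
\[
S=Y\cap f^{-n}D,\qquad v=1_S-\frac{\mu(S)}{\mu(Y)}1_Y,\qquad w=1_D .
\]
Then $\int v\,d\mu=0$. The set $S$ is a union of at most $8^n$ images of $D$ under inverse branches of $f^n$, so its area and perimeter tend to zero as $D$ shrinks. Hence $\|v\|_\BV+|v|_\infty\to1$, whereas
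\[
\frac{\rho_{v,w}(n)}{|w|_1}=\Big(1-\frac{\mu(S)}{\mu(Y)}\Big)\frac1{|w|_1}\int_DP^n(1_Yh)\to P^n(1_Yh)(z)\ge\mu(Y)^2 .
\]
So the norms of the bilinear forms $(v,w)\mapsto\rho_{v,w}(n)$ on $\BV_\infty\times L^1$ do not tend to zero, even when restricted to $v,w$ vanishing outside $Y$ with $\int v\,d\mu=0$. The last assertion follows from the uniform boundedness principle.
\end{proof}

\begin{prop}
For every $\gamma\in(0,1)$, there is a map in the class of~\cite{EMV} for which $r(n)-cn^{-(\alpha-1)}$ is not $O(E(n))$. For this map and $v=w=1_Y$, the inequality in Theorem~\ref{thm:main}(b) fails if $r(n)$ is replaced by any constant multiple of $n^{-(\alpha-1)}$.
\end{prop}

\begin{proof}
Take $u\equiv c_0$, with $c_0$ in the open interval where $b\in(\frac{15}{16},1)$. These maps satisfy all the assumptions of~\cite{EMV}. Now $f_1$ is an interval map, and we regard $b_i=f_1^i(b)$ as a function of $c_0$.

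On a parameter interval where $b_0,\dots,b_{i-1}$ avoid $\frac34$, the function $b_i$ is continuous and strictly increasing. So given $i_0$, any open parameter interval contains a smaller one, $U$, on which $b_0,\dots,b_{i_0}$ avoid $\frac34$. Not all the $b_i$ can avoid $\frac34$ on $U$, since then the difference of their values at two parameters would never decrease and would be multiplied by $4$ infinitely often. For the first $i$ such that $b_i$ takes the value $\frac34$ on $U$, we have
\begin{equation}\label{eq:close}
0<b_i-\tq<e^{-i^2}
\end{equation}
on an open subinterval of $U$. By Baire's theorem, we can fix $c_0$ such that~\eqref{eq:close} holds for infinitely many $i$. The orbit of $b$ is then infinite, so it avoids $\frac34$.

The density $h$ depends only on $x$. Both branches of $f_1$ are convex, so $h_n$, $h$, $Qh$ and $Rh$ are nonincreasing. Let $H=h(\frac34+)>0$. Then $Qh$ jumps down by at least $H/4$ at $b$. Since $h=Qh+Rh$, a jump of $h$ at $b_i$ produces a jump at least a quarter as large at $b_{i+1}$. Hence $h\le(1-4^{-i-1})H$ on $(b_i,1]$ whenever $b_i>\frac34$.

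Take $i$ large satisfying~\eqref{eq:close}, and let $n=\lfloor e^{\gamma i^2/2}\rfloor$. For $n<k\le2n$ we have $b_i-\frac34\le\frac18x_k$, so $a_k\le\frac14x_kH(1-4^{-i-2})$ by~\eqref{eq:ak}. Also $\Delta=c_0\gamma+O(x^\gamma)$, so~\eqref{eq:xn} gives $x_k=(c_0\gamma k)^{-\alpha}(1+O(k^{-1}\log k))$. Therefore
\[
\frac{r(n)-r(2n)}{c\,\{n^{1-\alpha}-(2n)^{1-\alpha}\}}\le1-4^{-i-2}+O(n^{-1}\log n).
\]
If $r(n)-cn^{1-\alpha}$ were $O(E(n))$, the left side would be $1+O(n^{-\delta})$ for some $\delta>0$. This is impossible, since $4^{-i}=n^{-o(1)}$. The second assertion now follows from Theorem~\ref{thm:main}(b).
\end{proof}

\end{document}
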